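\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Oinf}{\mathcal{O}_{\infty}}
\newcommand{\Kinf}{K_{\infty}}
\newcommand{\Cinf}{\mathbb{C}_{\infty}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Harm}{\mathcal{H}_0}
\newcommand{\pDMF}{\varphi_{\mathrm{DMF}}}
\newcommand{\pHC}{\varphi_{\mathrm{HC},\Z}}
\newcommand{\pHCp}{\varphi_{\mathrm{HC},\Fp}}
\DeclareMathOperator{\ord}{ord}
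\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[Non-perfect Hecke pairings: a short proof]{A short proof of the non-perfectness of Hecke pairings over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Armana proved that, for prime levels of degree at least $5$ in $\Fq[T]$, the first coefficient does not pair the Hecke algebra perfectly with Drinfeld modular forms of weight~$2$, nor with $\Z$-valued harmonic cochains. We give a short proof that uses no modular symbols. We sum the translates of one path in the Bruhat--Tits tree, apply Armana's kernel element to the resulting cochain, and evaluate at one edge. A single term survives, and it equals~$1$. A brief additional argument extends the theorem to all levels of degree at least~$5$.
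\end{abstract}

\maketitle

\section{Introduction}

The $n$-th coefficient of a classical cusp form $f$ is the first coefficient of $T_nf$. For this reason the Hecke algebra is the linear dual of the module of cusp forms, even over $\Z$.

\smallskip
Over $A=\Fq[T]$, where $q$ is a power of a prime $p$, two objects play the role of weight-$2$ cusp forms for $\Gamma_0(\nn)$. One is the space $M_{2,1}^{0,0}(\nn)$ of doubly cuspidal Drinfeld modular forms of weight $2$ and type $1$. The other is the group $\Harm(\nn,\Z)$ of cuspidal harmonic cochains. Each has a Hecke algebra and a first coefficient, and hence a pairing (see Section~\ref{sec-pairings}):
\[
\pDMF:\TT(\nn,\Cinf)\times M_{2,1}^{0,0}(\nn)\longrightarrow\Cinf,
\qquad
\pHC:\TT(\nn,\Z)\times\Harm(\nn,\Z)\longrightarrow\Z .
\]
Such a pairing is \emph{perfect} if it maps the Hecke algebra bijectively onto the dual of the second factor.

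Gekeler \cite[Thm.~3.17]{GekAnalytical} showed that $\pHC$ is perfect once $p$ is inverted. In degree $3$, perfectness is due to Papikian and Wei \cite[Thm.~4.1]{PW} for $\pHC$, and to Armana \cite[Thm.~7.7]{ArmCoeff} for $\pDMF$ at prime level. Armana then found that the classical duality fails in larger degree.

\begin{theo}[{Armana \cite[Thm.~1.1]{Arm}; Corollary~\ref{coro-main} below}]\label{th-intro}
If $\nn$ is a prime ideal of degree at least $5$, then neither $\pDMF$ nor $\pHC$ is perfect.
\end{theo}

We give a simpler proof of this theorem. From \cite{ArmCoeff,Arm} we keep the element
\[
\theta=1+\sum_{a\in\Fq}T_{T+a}
\]
and the plan in two steps. The first step places $\theta$ in the left kernel of both pairings in characteristic $p$. It is short, and we prove it directly from the definitions.

The difficulty is in the second step, which shows that $\theta$ is non-zero modulo $p$, as conjectured in \cite[Conj.~6.9]{ArmCoeff}. The only earlier proof we know is that of \cite{Arm}. It passes to modular symbols by a theorem of Gekeler and Nonnengardt \cite{GN}, computes in Teitelbaum's presentation \cite{TeiMS} with the Merel-type formula of \cite{ArmBase}, and concludes with the linear independence theorem of \cite{ArmBase}. We use none of these results. Instead we write down a cochain $F$ whose values near the cusp infinity are explicit, and read off the identity
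\[
(\theta F)\mat{\pi^4}{\pi^2}{0}{1}=1,\qquad \pi=1/T.
\]
Beyond the basic formalism, the only theorem we quote is the comparison between cochains and Drinfeld modular forms. It is also used in \cite{Arm}, and we need it only for $\pDMF$.

The construction of a cochain from a path is that of Gekeler and Reversat \cite[3.3]{GR}. Our path is a finite substitute for the modular symbol $[0,1/T]$, one of those on which \cite{Arm} evaluates $\theta$. The new point is that the path and the test edge can both be chosen so close to the cusp infinity that only upper triangular matrices contribute.

The proof requires only that $T\nmid\nn$. A further argument with oldforms removes this condition too, which answers in degree at least $5$ the question about composite levels raised in \cite[Section~7]{Arm}.

\begin{theo}[Section~\ref{sec-composite}]\label{th-all}
Theorem~\ref{th-intro} holds for every ideal $\nn$ of degree at least $5$.
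\end{theo}

Sections~\ref{sec-notations} and~\ref{sec-prelim} contain notation and standard facts, and Section~\ref{sec-pairings} carries out the first step. The cochain $F$ is built in Section~\ref{sec-path}, and the proof of Theorem~\ref{th-intro} ends in Section~\ref{sec-nonzero}. Section~\ref{sec-composite} treats the remaining levels.

\section{Notations}\label{sec-notations}

Put $\pi=1/T$, $\Kinf=\Fq((\pi))$ and $\Oinf=\Fq[[\pi]]$. Let $\ord$ be the valuation with $\ord\pi=1$, and let $\Cinf$ be a completed algebraic closure of $\Kinf$. A congruence modulo $\pi^k$ means one modulo $\pi^k\Oinf$.

Throughout, $\nn$ is a non-zero ideal of $A$ and $n$ is its degree. The group $\Gamma_0(\nn)$ consists of the matrices in $\GL_2(A)$ with lower left entry in $\nn$. The letter $P$ always denotes one of the $q$ polynomials $T+a$ with $a\in\Fq$, so that $\theta=1+\sum_PT_P$. We put $\varepsilon_P=0$ if $P$ divides $\nn$, and $\varepsilon_P=1$ otherwise.

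\section{\texorpdfstring{Preliminaries on modular forms over $\Fq(T)$}{Preliminaries on modular forms}}\label{sec-prelim}

\subsection{Drinfeld modular forms}
See \cite{GekCoeff,GR} for this material. The uniformizer at infinity is $t(z)=1/E(z)$, where $E(z)=\exp_C(\widetilde\pi z)$ is the Carlitz exponential rescaled by its period. The function $E$ is $\Fq$-linear, has kernel $A$, and satisfies
\begin{equation}\label{eq-carlitz}
E(Pz)=E(z)^q+PE(z).
\end{equation}
A form $f\in M_{2,1}^{0,0}(\nn)$ has an expansion $f=\sum_{i\geq q}a_i(f)t^i$ for small $|t|$. Its \emph{first coefficient} is $b_1(f)=a_q(f)$. The Hecke operators generate a $\Cinf$-algebra $\TT(\nn,\Cinf)$ of endomorphisms of $M_{2,1}^{0,0}(\nn)$. Those of degree one are
\begin{equation}\label{eq-heckeDMF}
(T_Pf)(z)=\varepsilon_P\,Pf(Pz)+\frac1P\sum_{b\in\Fq}f\Bigl(\frac{z+b}{P}\Bigr).
\end{equation}

\subsection{Harmonic cochains}
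See \cite{GekAnalytical,GR} for this material. The vertex set of the Bruhat--Tits tree is $\GL_2(\Kinf)/\Kinf^\times\GL_2(\Oinf)$. Its oriented edges are described in the same way, with the Iwahori subgroup in place of $\GL_2(\Oinf)$. The group $\GL_2(A)$ acts on the left with finite stabilizers.

Write $v(k,u)$ and $e(k,u)$ for the vertex and the edge represented by $\smat{y}{u}{0}{1}$, where $\ord y=k$. Each of them determines, and is determined by, the pair $(k,u\bmod\pi^k)$. Every vertex is some $v(k,u)$, and we call $k$ its \emph{depth}. The edge $e(k,u)$ runs from $v(k,u)$ to $v(k-1,u)$, and every edge is of this form up to orientation.

An element of $\Harm(\nn,\Z)$ is a $\Gamma_0(\nn)$-invariant function $F$ from oriented edges to $\Z$ which changes sign when an edge is reversed, has sum zero over the edges leaving each vertex, and is supported on finitely many $\Gamma_0(\nn)$-orbits. We abbreviate $F(e(k,u))$ to $F(k,u)$. Invariance and harmonicity give, for $\lambda\in\Fq^\times$ and $b\in A$,
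\begin{equation}\label{eq-relations}
F(k,\lambda u+b)=F(k,u),\qquad F(k,u)=\sum_{c\in\Fq}F(k+1,u+c\pi^k).
\end{equation}
In particular $F(k,u)=q^{1-k}F(1,0)$ for $k\leq1$. As $F$ is bounded, $F(1,u)=0$ for all $u$.

The \emph{first Fourier coefficient} of $F$ is $c_1(F)=-F(2,\pi)$, see \cite[(3.16)]{GekAnalytical}. The Hecke operators generate a ring $\TT(\nn,\Z)$ of endomorphisms of $\Harm(\nn,\Z)$. Those of degree one are defined by the same matrices $\smat{P}{0}{0}{1}$ and $\smat{1}{b}{0}{P}$ as in \eqref{eq-heckeDMF}, so that
\begin{equation}\label{eq-heckeHC}
(T_PF)(k,u)=\varepsilon_P\,F(k-1,Pu)+\sum_{b\in\Fq}F\Bigl(k+1,\frac{u+b}{P}\Bigr).
\end{equation}

\subsection{Comparison isomorphism}

\begin{theo}[{Teitelbaum \cite{TeiPoisson}, Gekeler--Reversat \cite[6.5]{GR}}]\label{th-GR}
For every $\nn$, taking residues of $f(z)\,dz$ along the edges gives a Hecke-equivariant isomorphism
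\[
M_{2,1}^{0,0}(\nn)\xrightarrow{\ \sim\ }\Harm(\nn,\Z)\otimes_\Z\Cinf .
\]
\end{theo}

\section{The pairings and their common kernel element}\label{sec-pairings}

\subsection{Pairing for Drinfeld modular forms}
This pairing is $\pDMF(\eta,f)=b_1(\eta f)$. The next statement is a case of \cite[Thm.~1.1]{ArmCoeff}. We prove it with the usual generating series of Goss polynomials (cf.\ \cite[Sections~3 and~7]{GekCoeff}).

\begin{prop}\label{prop-kerDMF}
For all $f\in M_{2,1}^{0,0}(\nn)$ we have $b_1(\theta f)=0$.
\end{prop}

\begin{proof}
By \eqref{eq-carlitz} we have $t(Pz)=t^q/(1+Pt^{q-1})$, so $f(Pz)$ has no term in $t^q$. Also by \eqref{eq-carlitz}, the $q$ roots of $X^q+PX-1/t$ are the numbers $E((z+b)/P)$, $b\in\Fq$. Taking the logarithmic derivative in $X$ gives
\[
\frac1P\sum_{i\geq1}X^{i-1}\sum_{b\in\Fq}t\Bigl(\frac{z+b}{P}\Bigr)^{i}
=\frac{1}{1/t-X^q-PX}=\sum_{j\geq1}t^j\,(X^q+PX)^{j-1}.
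\]
Extract the coefficient of $t^q$ and use \eqref{eq-heckeDMF}. With $[X^r]$ denoting the coefficient of $X^r$, we get
\[
a_q(T_Pf)=\sum_i a_i(f)\,[X^{i-1}](X^q+PX)^{q-1}.
\]
The sum $\sum_{a\in\Fq}a^r$ is $0$ for $0\leq r<q-1$ and $-1$ for $r=q-1$. Hence
\[
\sum_P(X^q+PX)^{q-1}=\sum_{a\in\Fq}\bigl((X^q+TX)+aX\bigr)^{q-1}=-X^{q-1},
\]
and therefore $\sum_Pa_q(T_Pf)=-a_q(f)$.
\end{proof}

\subsection{Pairings for harmonic cochains}
These are $\pHC(\eta,F)=c_1(\eta F)$ and its reduction modulo $p$, written $\pHCp$. Modulo $p$, the next statement is contained in \cite[Prop.~4.8]{Arm}, where it is deduced from the Fourier expansion.

\begin{prop}\label{prop-kerHC}
For all $F\in\Harm(\nn,\Z)$ we have $c_1(\theta F)\in q\Z$.
\end{prop}

\begin{proof}
Since $(\pi+b)/(T+a)\equiv b\pi+(1-ab)\pi^2\bmod\pi^3$ and $F(1,\cdot)=0$, formula \eqref{eq-heckeHC} gives
\[
(\theta F)(2,\pi)=F(2,\pi)+\sum_{b\in\Fq}\sum_{a\in\Fq}F\bigl(3,\,b\pi+(1-ab)\pi^2\bigr).
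\]
For $b=0$ the inner sum is $qF(3,\pi^2)$. For $b\neq0$ it is $F(2,b\pi)=F(2,\pi)$, by \eqref{eq-relations}. The total is $qF(2,\pi)+qF(3,\pi^2)$.
\end{proof}

\section{An explicit harmonic cochain}\label{sec-path}

We begin with the tree version of the classical inequality $\operatorname{Im}(z)\operatorname{Im}(\gamma z)\leq c^{-2}$.

\begin{lemm}\label{lemm-depth}
If $\gamma\in\Gamma_0(\nn)$ sends $v(k,u)$ to $v(k',u')$ and $k+k'<2n$, then $\gamma$ is upper triangular.
\end{lemm}

\begin{proof}
The matrix $g=\smat{\pi^{k'}}{u'}{0}{1}^{-1}\gamma\smat{\pi^k}{u}{0}{1}$ lies in $\Kinf^\times\GL_2(\Oinf)$, so its entries have valuation at least $\frac12\ord\det g=\frac12(k-k')$. If $c$ is the lower left entry of $\gamma$, that of $g$ is $c\pi^k$. Thus $\deg c\leq\frac12(k+k')<n$. Since $c\in\nn$, this forces $c=0$.
\end{proof}

\begin{prop}\label{prop-F}
Suppose that $n\geq3$ and $T\nmid\nn$. Let $N$ be the generator of $\nn$ with $N(0)=1$. There exists $F\in\Harm(\nn,\Z)$ such that, for $2\leq k\leq n$ and $u\in\pi\Oinf$,
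\begin{equation}\label{eq-F}
F(k,u)=\#\{\lambda\in\Fq^\times\mid\lambda u\equiv\pi\bmod\pi^k\}
-\#\{\lambda\in\Fq^\times\mid\lambda u\equiv T/N\bmod\pi^k\}.
\end{equation}
\end{prop}

\begin{proof}
The matrix $\alpha=\smat{(N-1)/T}{-1}{N}{-T}$ has determinant $1$ and belongs to $\Gamma_0(\nn)$. It sends $v(n,T/N)$ to $v(n,\pi)$, because
\[
\alpha\mat{1/N}{T/N}{0}{1}=\mat{1/N}{\pi}{0}{1}\mat{-\pi}{-1}{1}{0}.
\]
Consider the path joining these two vertices:
\[
v(n,\pi)\to\cdots\to v(2,\pi)\to v(1,0)\to v(2,T/N)\to\cdots\to v(n,T/N).
\]
Let $\chi$ be $1$ on its oriented edges, $-1$ on their opposites and $0$ elsewhere. Thus $\chi(e(k,\pi))=1$ and $\chi(e(k,T/N))=-1$ for $2\leq k\leq n$. Put
\[
F(e)=\sum_{\gamma\in\Gamma_0(\nn)/\Fq^\times}\chi(\gamma e).
\]
The sum is finite because stabilizers are finite. By construction $F$ is alternating, invariant, and supported on finitely many orbits. Its sum over the edges leaving a vertex $v$ is
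\[
\#\{\gamma\mid\gamma v=v(n,\pi)\}-\#\{\gamma\mid\gamma v=v(n,T/N)\}.
\]
This is zero, as $\gamma\mapsto\alpha\gamma$ maps the second set bijectively onto the first. So $F\in\Harm(\nn,\Z)$.

Now let $2\leq k\leq n$ and $u\in\pi\Oinf$, and suppose that $\chi(\gamma e(k,u))\neq0$. Then $\gamma$ sends $v(k-1,u)$ to a vertex of depth at most $n$. By Lemma~\ref{lemm-depth} we have $\gamma=\smat{\lambda}{b}{0}{1}$ up to a scalar, with $\lambda\in\Fq^\times$ and $b\in A$. Hence $\gamma e(k,u)=e(k,\lambda u+b)$, and this edge must be $e(k,\pi)$ or $e(k,T/N)$. In either case $b\in A\cap\pi\Oinf=\{0\}$. Therefore $F(k,u)=\sum_\lambda\chi(e(k,\lambda u))$, which is \eqref{eq-F}.
\end{proof}

\section{The kernel element is non-zero}\label{sec-nonzero}

\begin{theo}\label{th-main}
Suppose that $n\geq5$ and $T\nmid\nn$. The cochain $F$ of Proposition~\ref{prop-F} satisfies
\[
(\theta F)(4,\pi^2)=1 .
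\]
In particular $\theta$ is non-zero on $\Harm(\nn,\Z)\otimes_\Z\Fp$.
\end{theo}

\begin{proof}
By \eqref{eq-heckeHC},
\begin{equation}\label{eq-eval}
(\theta F)(4,\pi^2)=F(4,\pi^2)+\sum_{a\in\Fq}\varepsilon_{T+a}\,F(3,\pi+a\pi^2)
+\sum_{a,b\in\Fq}F\Bigl(5,\frac{\pi^2+b}{T+a}\Bigr).
\end{equation}
Every term $F(k,u)$ on the right has $k\leq n$ and $1\leq\ord u<\min(k,4)$. So \eqref{eq-F} applies, and its second set is empty because $\ord(T/N)=n-1\geq4$. Hence $F(k,u)$ is $1$ if $u\equiv\lambda\pi\bmod\pi^k$ for some $\lambda\in\Fq^\times$, and $0$ otherwise.

This congruence fails for the first term. In the last sum it would give $b+\pi^2\equiv\lambda+\lambda a\pi\bmod\pi^4$, which is impossible. In the middle sum it holds exactly when $a=0$, and $\varepsilon_T=1$.
\end{proof}

\begin{coro}\label{coro-main}
Suppose that $n\geq5$ and $T\nmid\nn$, as is the case for every prime $\nn$ of degree at least $5$. Then none of $\pDMF$, $\pHCp$ and $\pHC$ is perfect.
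\end{coro}

\begin{proof}
The operator $\theta$ is non-zero on $\Harm(\nn,\Z)\otimes\Fp$ by Theorem~\ref{th-main}, and hence on $M_{2,1}^{0,0}(\nn)$ by Theorem~\ref{th-GR}. It lies in the left kernels of $\pDMF$ and $\pHCp$ by Propositions~\ref{prop-kerDMF} and~\ref{prop-kerHC}. So these two pairings are not perfect.

If $\pHC$ were perfect, the $\Z$-valued linear form $G\mapsto c_1(\theta G)/q$ would come from some $\eta\in\TT(\nn,\Z)$, and we would have $\theta=q\eta$. Then $\theta$ would vanish on $\Harm(\nn,\Z)\otimes\Fp$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{th-intro}.

\section{Other levels and open questions}\label{sec-composite}

The proof of Corollary~\ref{coro-main} uses the hypothesis on $\nn$ only through the non-vanishing of $\theta$ modulo $p$. Theorem~\ref{th-all} therefore follows from the next statement.

\begin{prop}
For every $\nn$ of degree $n\geq5$, the operator $\theta$ is non-zero on $\Harm(\nn,\Z)\otimes_\Z\Fp$.
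\end{prop}

\begin{proof}
One of $T$ and $T+1$ occurs in $\nn$ with exponent at most $n/2$. Taking $T+1$ as the generator of $A$ changes neither $\Harm(\nn,\Z)$ nor $\theta$. So we may assume that $\nn=T^r\mm$ with $T\nmid\mm$ and $m=\deg\mm\geq3$. By Theorem~\ref{th-main} we may also assume that $r\geq1$.

Let $M$ be the generator of $\mm$ with $M(0)=1$, and let $F\in\Harm(\mm,\Z)$ be given by Proposition~\ref{prop-F}. Put $D=\smat{T}{0}{0}{1}$. For a function $G$ on edges, put $(VG)(e)=G(De)$, so that $(VG)(k,u)=G(k-1,Tu)$. Both $\Gamma_0(\nn)$ and $D\Gamma_0(\nn)D^{-1}$ are subgroups of finite index in $\Gamma_0(\mm)$. Hence $F$ and $VF$ belong to $\Harm(\nn,\Z)$.

We apply \eqref{eq-heckeHC} at level $\nn$. If $P=T+a$ with $a\neq0$, then $T_PVF=VT_PF$, because $Tb/P\equiv-ab/P\bmod A$ and $b\mapsto-ab$ permutes $\Fq$. So only $P=T$, for which $\varepsilon_T=0$, contributes to $\theta VF-V\theta F$, and we find
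\[
(\theta VF-V\theta F)(k,u)=qF(k,u)-\sum_{b\in\Fq}F(k,u+b\pi).
\]
Take $(k,u)=(m,T/M)$. Since $\ord(T/M)=m-1\geq2$, formula \eqref{eq-F} at level $\mm$ shows that $F(m,T/M+b\pi)$ is $-1$ for $b=0$ and $0$ for $b\neq0$. The right-hand side is therefore $1-q$. Thus $\theta VF$ or $\theta F$ takes a value prime to $p$.
\end{proof}

The spaces are zero when $n\leq2$, and $\pHC$ is perfect when $n=3$ by \cite{PW}. For this pairing, only degree $4$ is left undecided. Our computation breaks down there for a visible reason. By \eqref{eq-relations}, the terms with $b=0$ in \eqref{eq-eval} add up to $F(4,\pi^3)$. When $n=4$ this equals $-1$ and cancels the term that survived above. This agrees with the numerical evidence of \cite[Section~7]{Arm} that $\theta$ vanishes modulo $p$ at prime levels of degree $4$. The questions asked there about perfectness in degree $4$ and about the full left kernels are not settled by the present method.

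\end{document}
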